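# The Limit to the Reduction of Degrees of Freedom by the Generalised Uncertainty Principle

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A counting of phase space cells indicates that Maggiore's generalised uncertainty principle (GUP) drastically reduces the degrees of freedom of a hot gas. We determine this reduction in the full quantum theory, with noncommuting coordinates and with a spherical container included in the Hamiltonian. For $H=\sqrt{P^2+m^2}$, and for any power law, we find the steepest wall that admits a state of finite energy, and count the energy levels by a formula that is uniform in the wall. The formula shows when cell counting is valid. It also shows that the law $|\beta F|\sim\ln T$ cannot persist as $T\to\infty$. The slowest possible growth is $\ln T\,(\ln\ln T)^d$, with a coefficient that we obtain exactly. For a much larger class of Hamiltonians and every wall, we prove that $\int^\infty dT/(T|\beta F|)$ converges, and that every regular growth law obeying this condition is realised.

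---

**1.** Maggiore's GUP [1] follows from the commutation relations

$$[X_i,X_j]=-i\lambda^2J_{ij},\qquad [X_i,P_j]=i\delta_{ij}f,\qquad f=\sqrt{1+\lambda^2(P^2+m^2)},\tag{1}$$

where $\lambda$ is a length and $\hbar=c=1$. Kalyana Rama [2] studied an ideal gas obeying (1) by assigning one state to each phase space volume $(2\pi f)^d$. For $\sinh\lambda H=\lambda\sqrt{P^2+m^2}$ he found $|\beta F|\sim T$, as for strings far above the Hagedorn temperature [3]. For $H=\sqrt{P^2+m^2}$ and Maxwell–Boltzmann statistics he found the much stronger reduction

$$-\beta F\simeq\frac{c_dV}{\lambda^d}\,\ln\lambda T,\qquad c_d=\frac{\Omega_{d-1}}{(2\pi)^d},\tag{2}$$

where $\Omega_{d-1}$ is the area of the unit sphere.

These results were extended to other Hamiltonians and statistics in [4,5], with the conclusion in [4] that a faster growing $H$ gives a larger reduction. Similar results are known for other deformed algebras [6]. The derivations are semiclassical, and assume that a box of volume $V$ exists at all energies. Quantum walls have been studied for a related algebra with bounded momentum [7]. The closest rigorous results known to us concern the one dimensional operators $\cosh p+W(x)$, for which the phase space count of levels has been proved for walls as steep as $|x|^se^{x^2}$ [8].

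Here we count the levels of $H+W(|X|)$ in $d\ge2$ dimensions, without a semiclassical assumption. We obtain three results.

- For power law Hamiltonians there is a steepest possible wall. In particular, a hard box contains no state of finite energy.
- The level count is that of cell counting, with $V$ replaced by the volume of an explicit convex body. This gives the range of validity of (2), and the optimal law that replaces it as $T\to\infty$.
- A sharp integral test limits the reduction for a wide class of Hamiltonians, which includes both of those in [2]. The law (2) fails this test.

The relation between the decay of a function and that of its Fourier transform, on which we rely, goes back to Ingham and Levinson, and the stepwise argument of section 4 is in the spirit of Bang [9]. Versions of Ingham's theorem on hyperbolic space are given in [10]. These are existence and uniqueness theorems, and do not count levels.

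Section 2 defines the model and states four estimates, which are derived in the Appendix. Section 3 treats power law Hamiltonians, and section 4 general ones. Section 5 contains a summary and some open questions.

**2.** We consider spinless particles and set $\lambda=1$. Write $p=\sqrt{1+m^2}\,q$, with $|q|=\sinh r$ and $q_0=\cosh r$. The relations (1) are represented by $X_i=iq_0\,\partial/\partial q_i$ on $L^2(d^dq/q_0)$. Thus momentum space is hyperbolic space, $r$ is the distance from its origin, and the $X_i$ are its boost generators [5,7].

Let $\Delta$ be the hyperbolic Laplacian and $\nabla_S$ the gradient on the unit sphere. The identity $q_0^2|\nabla_q\psi|^2=|\partial_r\psi|^2+(1+\sinh^{-2}r)|\nabla_S\psi|^2$ gives

$$X^2=K^2+\rho^2+J^2,\qquad K=\sqrt{-\Delta-\rho^2},\qquad\rho=\frac{d-1}{2}.\tag{3}$$

A *channel* is the space of states with a given spherical harmonic. There are $D_\ell$ channels of degree $\ell$. In each of them $X^2=K^2+b_\ell^2$, where $b_\ell^2=\rho^2+\ell(\ell+d-2)$, so that $\ell\le b_\ell\le\ell+\rho$.

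We take $H\ge0$ to be a continuous, strictly increasing, unbounded function of $r$, and put $h=1+H$. We call $H$ *moderate* if

$$h(r+s)\le C_0\,h(r)h(s),\tag{4}$$

and a *power law* of index $n>0$ if $C_0^{-1}\le h\,e^{-nr}\le C_0$. Power laws are moderate. The Hamiltonian $\sqrt{P^2+m^2}$ is a power law with $n=1$. The other Hamiltonian of [2] is moderate, with $h$ growing linearly in $r$.

A *wall* is any nondecreasing function $W:[0,\infty)\to[0,\infty]$, and we put $w=\ln(1+W)$. A *hard ball* of radius $R$ has $W=0$ up to $R$ and $W=\infty$ beyond.

The total Hamiltonian $H+W(|X|)$ is defined by its quadratic form. By the min-max principle, the number $\mathcal N(E)$ of levels up to $E$ is the largest dimension of a subspace on which $\langle H+W\rangle\le E\|\psi\|^2$. Here $\langle A\rangle=\langle\psi,A\psi\rangle$. The count is a sum over channels. At zero chemical potential, as in [2],

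$$-\beta F=\ln\mathcal Z=\int_0^\infty\frac{\mathcal N(Ty)}{e^y+a}\,dy,\tag{5}$$

where $a=-1,0,1$ for Bose–Einstein, Maxwell–Boltzmann and Fermi–Dirac statistics respectively.

Below, $C$ and $c$ are positive constants, and $A\asymp B$ means $cB\le A\le CB$. A subscript, as in $\psi_{K>x}$, denotes a spectral projection. A hat denotes the unitary Fourier transform on the line. The following estimates hold for moderate $H$.

**(I)** A state $\psi$ has a Helgason transform $\tilde\psi(k)\in L^2(S^{d-1})$, $k\in\mathbb R$, with Plancherel density $\sigma(k)\asymp k^2(1+|k|)^{d-3}$. Call $\chi(k)$ *admissible* if $|\chi|$ is even, $|\chi|^2\le\sigma$, and $\hat\chi$ is supported in $[-1,1]$. Put

$$G=\chi\tilde\psi,\qquad\Phi(x)=\int_x^\infty\|G(k)\|^2dk .$$

Then $\|G(k)\|$ is even, and for all $\varphi\ge0$ and $\tau\ge0$,

$$\int\varphi(|k|)\|G\|^2\le\langle\varphi(K)\rangle,\qquad\int_{|t|>\tau+1}\|\hat G\|^2\le\|\psi_{r>\tau}\|^2,\qquad\int h(|t|)\|\hat G\|^2\le C\langle h\rangle.\tag{6}$$

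There is an admissible $\chi_0$ for which, in addition,

$$\|\psi_{x\le K\le R}\|^2\le C(1+R)^{d-1}\Phi(x),\qquad x\ge0.\tag{7}$$

**(II)** Let $G$ be any Hilbert space valued function with $\int e^{n|t|}\|\hat G\|^2\le M$ for some $n>0$. Then its tail $\Phi$ obeys, for $s>0$,

$$\Phi(x-s)\le M^{1-\eta}\,\Phi(x)^\eta,\qquad\eta=\frac2\pi\arcsin e^{-\pi s/n}\ge\frac2\pi e^{-\pi s/n}.\tag{8}$$

**(III)** For $0<r_1<r_0$ and $\kappa>0$, each channel contains a space of states $\phi$, of dimension $\lfloor\kappa(r_0-r_1)/\pi\rfloor$, which are supported in $r\le r_0$ and obey

$$\|K\phi\|^2\le\Big(\kappa^2+\frac{(\ell+\rho)^2}{\sinh^2r_1}\Big)\|\phi\|^2.\tag{9}$$

Let $Y$ be $K$ or $\sqrt{K^2+J^2}$, and let $\Theta$ be even, continuous and integrable. Any $\phi$ supported in $r\le r_0$ obeys

$$\|h^{1/2}\Theta(Y)\phi\|^2\le CB^2h(r_0)\|\phi\|^2,\qquad B=\sup|\Theta|+\int_{|t|>1}h(|t|)^{1/2}|\hat\Theta|\,dt.\tag{10}$$

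**(IV)** Suppose that every unit vector in a subspace of one channel has $\|\psi_{r>r_0}\|\le\delta$ and $\|\psi_{K>k_0}\|\le\delta$, with $\delta<1/2$. Then the dimension of the subspace is at most

$$1+\frac{r_0\,(k_0+\rho)}{\pi(1-2\delta)}.\tag{11}$$

**3.** Let $H$ be a power law of index $n$. We first ask which containers exist.

**Result A.** *There is a nonzero state of finite energy if and only if, for some $A$,*

$$w(x)\le A\,e^{\pi x/n}\quad\text{for all }x\ge0.\tag{12}$$

Suppose that $\psi$ is such a state, and use (I) with $\chi_0$. Then $\Phi(0)>0$. Since $|X|\ge K$, (6) gives $\Phi(x)\le Me^{-w(x)}$ and $\int e^{n|t|}\|\hat G\|^2\le M$ for some finite $M$. Equation (8) with $s=x$ gives $\Phi(0)\le Me^{-\eta w(x)}$. This is (12), with $A=\frac\pi2\ln(M/\Phi(0))$.

For the converse, take $\gamma\ge1$ and $k_0\ge0$, and define

$$\Theta(z)=\exp\Big(-\gamma\,\frac{\cosh(\pi z/n)}{\cosh(\pi k_0/n)}-\frac{\cosh(\pi z/2n)}{\cosh(\pi k_0/2n)}\Big).\tag{13}$$

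Put $v=\cosh(\pi\,{\rm Re}\,z/2n)/\cosh(\pi k_0/2n)$. In the strip $|{\rm Im}\,z|\le n/2$ the real part of $\cosh(\pi z/n)$ is nonnegative, so

$$|\Theta|\le e^{-v/\sqrt2},\qquad|\Theta'|\le C\gamma\,(v+v^2)\,e^{-v/\sqrt2}.$$

As $v\asymp e^{\pi(|{\rm Re}\,z|-k_0)/2n}$, the $L^2$ norm of $\Theta'$ on the edges of the strip is at most $C\gamma$, uniformly in $k_0$. Shifting the contour gives $\int e^{n|t|}t^2|\hat\Theta|^2\le C\gamma^2$. By the Cauchy–Schwarz inequality, $B\le C\gamma$ in (10).

In a channel of degree $\ell$, write $w_\ell(k)=w(\sqrt{k^2+b_\ell^2})$. If (12) holds, then $e^{w_\ell}\Theta^2$ is bounded for $k_0=0$ and large $\gamma$. Hence $\Theta(K)\phi$ is a nonzero state of finite energy for any $\phi\ne0$ of bounded support in this channel. This proves Result A.

Thus the hard box underlying (2) is empty. Moreover, a high part of the wall is felt at a distance. To describe this, fix a unit vector $\mathbf e$ and define

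$$\mathcal B(L)=\{x\in\mathbb R^d:\ w(|x+s\mathbf e|)\le L\,e^{\pi|s|/n}\ \text{ for all real }s\}.\tag{14}$$

This set is an intersection of balls, and hence is convex. Let $V(L)$ be its volume.

**Result B.** *Let $\epsilon>0$ be small, $L=\ln E$ and $L_\pm=(1\pm\epsilon)L$. Suppose that $\mathcal B(L_-)$ contains the ball $|x|\le R_0$, and that $w(R_1)>L_+$, where $R_1=R_0E^\epsilon$. If $L$ and $R_0$ exceed a constant depending only on $\epsilon,d,n,C_0$, then*

$$(1-C\epsilon)\,\frac{c_d}{n}\,V(L_-)\ln E\ \le\ \mathcal N(E)\ \le\ (1+C\epsilon)\,\frac{c_d}{n}\,V(L_+)\ln E,\tag{15}$$

*where $C$ depends only on $d,n,C_0$.*

We need a summation formula. Let $\mathcal B$ be a convex body of revolution about $\mathbf e$, symmetric about the origin and containing the ball of radius $R_0$. Let $b_*$ be its equatorial radius, and $k(b)$ the half length of its chord parallel to $\mathbf e$ at distance $b$ from the axis. Then, for any real $\zeta$,

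$$\sum_{b_\ell\le b_*}D_\ell\,\big(k(b_\ell)+\zeta\big)=\pi c_d\,{\rm Vol}(\mathcal B)\Big[1+O\Big(\frac{1+|\zeta|}{R_0}\Big)\Big].\tag{16}$$

Indeed, $k$ is nonincreasing, $b_\ell=\ell+O(1)$, and $D_\ell=2\ell^{d-2}/(d-2)!$ to leading order. The sum is therefore $\frac{2}{(d-2)!}\int b^{d-2}k\,db$, with an error $O(k(0)b_*^{d-2}+|\zeta|b_*^{d-1})$. Equation (16) follows on using

$${\rm Vol}(\mathcal B)=2\Omega_{d-2}\int b^{d-2}k\,db\ge c\,k(0)b_*^{d-1},\qquad\Omega_{d-1}\Omega_{d-2}=\frac{2(2\pi)^{d-1}}{(d-2)!}.$$

*Upper bound.* Let $\psi$ be a unit state in a channel of degree $\ell$, with energy at most $E$. Then $\langle h\rangle$ and $\langle e^w\rangle$ are at most $2E$. Let $x$ be a point with coordinate $k\ge0$ along $\mathbf e$, at distance $b_\ell$ from the axis. We claim that

$$x\notin(1+\epsilon)\mathcal B(L_+)\quad\Longrightarrow\quad\|\psi_{K\ge k}\|^2\le3E^{-\epsilon}.\tag{17}$$

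By (14), there is an $s\ge0$ with $w(R)>L_+e^{\pi s/n}$, where $R=|x/(1+\epsilon)+s\mathbf e|$. Since $R_0\mathbf e\in\mathcal B(L_+)$, we have $R>R_0+s$.

Now $\sqrt{k'^2+b_\ell^2}\ge(1+\epsilon)R$ for $k'\ge k+(1+\epsilon)s$. Lowering $k'$ by at most $\epsilon(s+R_0)$ lowers this square root by less than $\epsilon R$. Hence $w_\ell(k')>L_+e^{\pi s/n}$ for all $k'\ge k_2\equiv k+s-\epsilon R_0$, and so

$$\|\psi_{K\ge k_2}\|^2\le2E\exp(-L_+e^{\pi s/n}).$$

If $k_2\le k$, this gives (17). Otherwise, apply (6) with $\chi_0$, and then (8) with $M=CE$ over the distance $k_2-k$. This gives

$$\Phi(k)\le CE\exp\Big(-\frac2\pi\,L\,e^{\pi\epsilon R_0/n}\Big).$$

By (7), $\|\psi_{k\le K\le R_1}\|^2\le E^{-\epsilon}$ for large $L$ and $R_0$. Also $\|\psi_{K>R_1}\|^2\le2E^{-\epsilon}$, since $w(R_1)>L_+$. This proves (17).

Take $\mathcal B=(1+\epsilon)\mathcal B(L_+)$. By (17) with $k=0$, channels with $b_\ell>b_*$ have no level up to $E$. In the other channels, (IV) applies with $k_0=k(b_\ell)+1$, $r_0=L_+/n$ and $\delta^2=CE^{-\epsilon}$. Each of them thus has at most

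$$(1+C\epsilon)\frac{L}{\pi n}\big(k(b_\ell)+2+\rho\big)$$

levels. Summing with (16) gives the upper bound.

*Lower bound.* Now take $\mathcal B=\mathcal B(L_-)$, and a channel with $k_\ell\equiv k(b_\ell)\ge2\epsilon R_0$. Note that $b_\ell\le R_1$. In (13), choose $k_0=k_\ell-\epsilon R_0$ and $\gamma=\epsilon L/8$.

For $0\le k<k_\ell$ we have $w_\ell(k)\le L_-$. For $k=k_\ell+s$ with $s\ge0$, we have

$$w_\ell(k)\le L_-e^{\pi s/n},\qquad-2\ln\Theta(k)\ge\gamma\,e^{\pi(s+\epsilon R_0)/n}.$$

So $e^{w_\ell}\Theta^2\le E^{1-\epsilon}$ everywhere, if $R_0$ is large.

Use (III) with $\kappa=(1-\epsilon)k_0$, $r_1=2\epsilon L$ and $r_0=L_-/n$. Since $\ell\le R_0E^\epsilon$ and $k_0\ge\epsilon R_0$, the second term in (9) is at most $\epsilon k_0^2/2$ for large $L$. Hence $\|K\phi\|^2\le(1-\epsilon)k_0^2\|\phi\|^2$, which implies $\|\phi_{K\le k_0}\|^2\ge\epsilon\|\phi\|^2$.

On $[0,k_0]$ we have $\Theta\ge e^{-1-\gamma}$. Together with (10), this shows that $\psi=\Theta(K)\phi$ obeys

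$$\|\psi\|^2\ge\epsilon\,e^{-2}E^{-\epsilon/4}\|\phi\|^2,\qquad\langle H+W\rangle\le CL^2E^{1-\epsilon}\|\phi\|^2.$$

The map $\phi\mapsto\psi$ is therefore injective, and every such $\psi$ has energy below $E$. The channel has at least

$$(1-C\epsilon)\frac{L}{\pi n}\,(k_\ell-2\epsilon R_0)$$

levels. This bound is trivially true when $k_\ell<2\epsilon R_0$. Summing with (16) completes the proof of Result B.

We now draw the consequences. Consider first a box of radius $R$ whose wall has a finite height $W_0$. Then $\mathcal B(L)$ is a lens, namely the intersection of two balls of radius $R$ centred at $\pm\xi\mathbf e$. With $\lambda$ restored,

$$\mathcal N(E)\simeq\frac{c_dV_{\rm lens}}{n\lambda^d}\,\ln\lambda E,\qquad\xi\simeq\frac{n\lambda}{\pi}\ln\frac{\ln\lambda W_0}{\ln\lambda E}.\tag{18}$$

In $d=3$, $V_{\rm lens}=\frac{2\pi}{3}(R-\xi)^2(2R+\xi)$. By (15), the relative error in (18) tends to zero as $\lambda E$ and $R/\lambda$ grow, provided that $\ln\lambda W_0/\ln\lambda E$ stays above a constant larger than one, and $\xi/R$ below a constant smaller than one.

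For $n=1$ and $\xi\ll R$, (18) is the level count behind (2). That count is thus established in the quantum theory, and in a wide range, since $\xi$ grows very slowly. But the lens shrinks as the wall is raised, so the limits $W_0\to\infty$ and $R\to\infty$ do not commute.

Consider next a fixed wall which confines at all temperatures. Let $w$ be convex and unbounded, and obey (12). The hypotheses of Result B then hold at large $E$, with $R_0=\frac n\pi\ln(L_-/A)$.

Also, $\mathcal B(L)$ is a sublevel set of the convex function $\sup_se^{-\pi|s|/n}w(|x+s\mathbf e|)$, which is at most $A$ at the origin. Hence $\mathcal B(L')\supset\frac{L'-A}{L-A}\mathcal B(L)$ for $A<L'<L$, and $V(L_\pm)=(1+O(\epsilon))V(L)$. Letting $E\to\infty$ and then $\epsilon\to0$ in (15) gives

$$\mathcal N(E)=(1+o(1))\,\frac{c_d}{n}\,V(\ln E)\,\ln E.\tag{19}$$

The same inclusion shows that, as $T\to\infty$, the ratio $\mathcal N(Ty)/\mathcal N(T)$ tends to one, and is at most $C(1+\ln y)^{d+1}$ for $y\ge1$. The ground state energy is positive. So (5) gives, to leading order,

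$$-\beta F=\mathcal N(T)\ \ (a=0),\qquad\mathcal N(T)\ln2\ \ (a=1),\qquad\int_0^T\mathcal N(E)\,\frac{dE}{E}\ \ (a=-1).\tag{20}$$

If $(\ln w)'\le\pi/n$ at large $x$, then $\mathcal B(L)$ is the ball $w\le L$ for large $L$, and cell counting is asymptotically correct. This covers walls far steeper than those of [8], up to and including $w=Ae^{\pi x/n}$, for which the radius is $\frac n\pi\ln(L/A)$.

By Result A, every wall that admits a state lies below a wall of this last form, and lowering a wall can only increase $\mathcal N$. We conclude that, for $a=0$ and for *every* such wall, convex or not,

$$\liminf_{T\to\infty}\ \frac{-\beta F}{\ln T\,(\ln\ln T)^d}\ \ge\ \frac{\Omega_{d-1}^2\,n^{d-1}}{d\,(2\pi^2)^d}.\tag{21}$$

Equality holds for $w=Ae^{\pi x/n}$. For $H=\sqrt{P^2+m^2}$ in $d=3$, the constant is $2/(3\pi^4)$. For fermions it is multiplied by $\ln2$. For bosons, $\ln T$ is replaced by $\frac12(\ln T)^2$.

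Note that the constant increases with $n$. A faster growing $H$ reduces the number of states per unit volume, as found in [4]. But it also forces the walls to be softer, and the second effect is the stronger one.

**4.** One may ask whether some other Hamiltonian realises the logarithmic law. No moderate Hamiltonian does.

**Result C.** *Let $H$ be moderate, and let $W$ be any wall that admits a nonzero state of finite energy. Then, for all three statistics,*

$$\int^\infty\frac{dE}{E\,\mathcal N(E)}<\infty,\qquad\int^\infty\frac{dT}{T\,|\beta F|}<\infty.\tag{22}$$

*Conversely, let $\nu$ be positive, increasing and convex, with $\nu(L+1)\le C\nu(L)$ and $\int^\infty dL/\nu(L)<\infty$. Then there is a moderate $H$ for which every hard ball of radius $R>\rho$ has $\mathcal N(E)\asymp\nu(\ln E)$ at large $E$. For $a=0,1$, it has $|\beta F|\asymp\nu(\ln T)$ at large $T$.*

By (5), $|\beta F|\ge c\,\mathcal N(T)$, so it is enough to prove the first part of (22). The idea is that a single state of finite energy cannot decay too fast in $K$, and can therefore be used to build many other states.

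Normalise the given state by $\langle h\rangle=1$. Choose a nonzero, real, even, admissible Schwartz function $\chi$. Then $k\chi$ and $k^2\chi$ are also admissible, up to constant factors, and $\Phi(0)>0$. For large $L$, define $\tau(L)$ by $h(\tau(L)-1)=e^L$. By (6),

$$\int\|\hat G\|^2\le1,\qquad\int_{|t|>\tau(L)}\|\hat G\|^2\le e^{-L}.$$

*A lower bound on the tail.* Suppose that $\Phi(x)\le e^{-L}$. Let $G_1$ be obtained by restricting $\hat G$ to $|t|\le\tau(L)$, and let $\Phi_1$ be its tail. Then $\Phi_1(x)\le4e^{-L}$.

Apply (8) to $G_1$ with $n=L/2\tau(L)$, $M=e^{L/2}$ and $\eta=1/2$. This corresponds to the distance

$$s(L)=\frac{\ln2}{4\pi}\,\frac{L}{\tau(L)},$$

and gives $\Phi_1(x-s)\le2e^{-L/4}$. Hence, for $L\ge20\ln6$,

$$\Phi(x)\le e^{-L}\quad\Longrightarrow\quad\Phi(x-s(L))\le6e^{-L/4}\le e^{-L/5}.\tag{23}$$

Fix a large $L_0$ with $e^{-L_0/5}<\Phi(0)$. Iterate (23) with $L_j=L/5^j$ for as long as $L_j\ge L_0$. The final point has $\Phi<\Phi(0)$, and so is positive. Therefore $x>\sum_js(L_j)$. Since $\int_{L_j}^{5L_j}dL'/\tau(L')\le4L_j/\tau(L_j)$, it follows that, for $L\ge5L_0$,

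$$\Phi(S(L))>e^{-L},\qquad S(L)=\frac{\ln2}{16\pi}\int_{5L_0}^L\frac{dL'}{\tau(L')}.\tag{24}$$

*A cutoff adapted to the wall.* Put $u=\|G\|^2$, and define

$$\Theta(x)=\frac12\int_{|x|}^\infty y\,(y^2-x^2)\,u(y)\,dy.\tag{25}$$

This function is even, continuous, integrable and nonincreasing in $|x|$. It obeys $\Theta(0)>0$ and $\Theta(x)\ge\frac12\Phi(|x|+1)$. Since $W$ is nondecreasing and $X^2\ge K^2+\rho^2$, (6) for $k\chi$ and $k^2\chi$ gives

$$W\big(\sqrt{x^2+\rho^2}\big)\,\Theta(x)\le\int_0^\infty y^3\,W\big(\sqrt{y^2+\rho^2}\big)\,u\,dy\le C.\tag{26}$$

The function $\Theta$ is obtained by applying twice the map $u\mapsto\int_x^\infty yu\,dy$, which acts on Fourier transforms as $-t^{-1}d/dt$. Hence $\hat\Theta=\hat u''/t^2-\hat u'/t^3$.

Up to a constant, the $j$-th derivative of $\hat u$ is the correlation of $\hat G$ with the Fourier transform of $k^jG$. By (4), (6) and the Cauchy–Schwarz inequality, it is $O(h(|t|)^{-1/2})$ for $j=1,2$. Thus $B<\infty$ in (10).

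Take $Y=\sqrt{K^2+J^2}$, so that $X^2=Y^2+\rho^2$, and take $r_0=\tau(L)$. By (10) and (26), every $\phi$ supported in $r\le r_0$ gives a state $\Theta(Y)\phi$ with

$$\langle H+W\rangle\le Ce^L\|\phi\|^2.\tag{27}$$

Furthermore, if $\|Y\phi\|^2\le\frac12y_0^2\|\phi\|^2$, then $\|\phi_{Y\le y_0}\|^2\ge\frac12\|\phi\|^2$, and so

$$\|\Theta(Y)\phi\|^2\ge\tfrac12\,\Theta(y_0)^2\,\|\phi\|^2.\tag{28}$$

*The count.* First fix $y_0>0$ with $\Theta(y_0)>0$. Use (III) with $\ell=0$, $\kappa=y_0/2$ and a fixed large $r_1$. Equations (27) and (28) give, for large $L$,

$$\mathcal N(Ce^L)\ge c\,\tau(L).\tag{29}$$

If $S$ is bounded, then $\int^\infty dL/\tau<\infty$, and (22) follows.

If $S$ is unbounded, take instead $y_0=S(L)-1$, $\kappa=y_0/2$ and $r_1=1$, in all the channels with $\ell+\rho\le y_0/4$. By (9), these states obey $\|Y\phi\|^2\le\frac38y_0^2\|\phi\|^2$. They span at least $c\,\tau(L)y_0^d$ dimensions. By (24), $\Theta(y_0)\ge\frac12e^{-L}$. Hence

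$$\mathcal N(Ce^{3L})\ge c\,\tau(L)\,S(L)^d.\tag{30}$$

Since $dS/dL$ is a constant times $1/\tau$,

$$\int^\infty\frac{dL}{\mathcal N(Ce^{3L})}\le C\int^\infty\frac{dS}{S^d}<\infty,$$

because $d\ge2$. This proves (22).

*The converse.* Choose $H$ so that $h(\nu(L))=e^L$ for large $L$. Its form at low momenta is immaterial. Then $\ln h$ is concave at large $r$, and so is subadditive up to a constant, which is (4).

Following Ingham [9], put

$$\hat\Theta(t)=\prod_{j\ge j_0}\frac{\sin\theta_jt}{\theta_jt},\qquad\theta_j=\frac{e}{\nu(j)},$$

with $j_0$ so large that $\sum_j\theta_j<\sqrt{R^2-\rho^2}$. Then $\Theta$ is a convolution of centred step functions. It is positive near the origin, and vanishes for $|k|>\sum_j\theta_j$.

For $|t|\ge\nu(L)$, every factor with $j\le L$ has modulus at most $1/e$, and the first two are $O(1/|t|)$. So $|\hat\Theta|\le Ct^{-2}/h(|t|)$ and $B<\infty$. The states $\Theta(K)\phi$ with $\ell=0$ therefore lie in the ball and have finite energy, and by (28) some of them are nonzero. Equation (29) then gives $\mathcal N(E)\ge c\,\nu(\ln E)$.

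For the upper bound, note that only finitely many channels have $b_\ell\le R$. In each of them, (IV) applies with $k_0=R$, $\delta=1/4$ and $r_0=\nu(\ln E+C)$. This gives $\mathcal N(E)\le C\nu(\ln E)$. Finally, the condition $\nu(L+1)\le C\nu(L)$ bounds $\mathcal N(Ty)/\nu(\ln T)$ by a power of $y$ for $y\ge1$, and (5) gives the statement about $F$. This proves Result C.

Thus $|\beta F|\asymp\ln T\,(\ln\ln T)^{1+\epsilon}$ is realised for every $\epsilon>0$. On the other hand, $\ln T\,\ln\ln T$ is excluded, and so is the law (2). The Atick–Witten form corresponds to $\nu=e^L$, and lies well inside the allowed range.

For $\epsilon<d-1$, the first of these laws grows more slowly than (21). The largest reductions therefore come from Hamiltonians which grow slightly more slowly than any power of the momentum. These still admit a hard wall.

**5.** To summarise, we have determined how far Maggiore's GUP can reduce the degrees of freedom of an ideal gas in a spherical container, without assuming a rule for counting cells. For power law Hamiltonians, the walls are limited by (12) and the levels are counted by (15). The logarithmic count of [2] holds in the range given below (18). At a fixed container and $T\to\infty$, it is replaced by the optimal law (21). For all moderate Hamiltonians, the limit to the reduction is the integral test (22), which is sharp.

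Several questions remain. (i) Can the results be extended to particles with spin, and to containers that are not spherical? In the latter case, the wall is a function of noncommuting operators. (ii) What replaces (22) for Hamiltonians that violate (4), such as $H\sim e^{\lambda P}$? (iii) Our containers are potentials. Do boundary conditions imposed by hand, which define different models, obey a similar limit? (iv) How do the walls affect the equation of state used in [2] to address the horizon problem? This requires corrections to (19).

**Appendix**

We derive here the estimates (I)–(IV).

For (I), the Helgason transform is

$$\tilde\psi(k,\omega)=\int\psi(q)\,(q_0-q\cdot\omega)^{-\rho-ik}\,\frac{d^dq}{q_0},\qquad\omega\in S^{d-1}.$$

Its use as a position representation goes back to [11]. The Plancherel theorem [12] states that the transform extends to all square integrable $\psi$, that $\|\tilde\psi(k)\|$ is even, and that

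$$\langle\varphi(K)\rangle=\int_{-\infty}^\infty\varphi(|k|)\,\|\tilde\psi(k)\|^2\sigma(k)\,dk,\qquad\sigma={\rm const}\,\Big|\frac{\Gamma(\rho+ik)}{\Gamma(ik)}\Big|^2.$$

This gives the first inequality in (6).

Since $|\ln(q_0-q\cdot\omega)|\le r$, the part $\psi_{r\le\tau}$ contributes to $\hat G$ only for $|t|\le\tau+1$. The remaining part contributes a function of norm at most $\|\psi_{r>\tau}\|$. This gives the second inequality. Integrating it against $dh(\tau)$ and using (4) gives the third.

For (7), take $\chi_0=c\,(1-\int_0^1e^{ikt}dt)$. Then $|\chi_0|^2\asymp k^2/(1+k^2)$, so that $|\chi_0|^2\le\sigma\le C(1+|k|)^{d-1}|\chi_0|^2$ for small $c$.

For (II), note that $G$ is analytic in the strip $|{\rm Im}\,z|<n/2$. The function

$$z\mapsto\ln\int_0^\infty\|G(z+y)\|^2dy$$

is the logarithm of the squared norm of an analytic vector valued function, and so is subharmonic. It is at most $\ln M$ in the strip, and at most $\ln\Phi(x)$ on the half line $[x,\infty)$.

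By the two-constants theorem [13], its value at $x-s$ is at most $(1-\eta)\ln M+\eta\ln\Phi(x)$. Here $\eta$ is the harmonic measure of the half line in the slit strip. The map $z\mapsto\arcsin e^{\pi(z-x)/n}$ takes the slit strip onto a vertical strip with real parts between $0$ and $\pi/2$, and takes the slit to its right edge. This gives the value of $\eta$ in (8).

For (III), write $\phi$ as $(\sinh r)^{-\rho}v(r)$ times a normalised spherical harmonic. If $v$ is supported in $[r_1,r_0]$, then

$$\|K\phi\|^2=\int\Big(|v'|^2+\frac{(\ell+\rho)(\ell+\rho-1)}{\sinh^2r}\,|v|^2\Big)dr.$$

The span of the sine modes on $[r_1,r_0]$ with wave number at most $\kappa$ gives (9).

Next, $\Theta(Y)=(2\pi)^{-1/2}\int\hat\Theta(t)\cos(tY)\,dt$. In each channel, $Y^2$ is $-\Delta$ plus a constant, so $\cos(tY)$ propagates at unit speed [14]. It also has norm at most one. Hence

$$\|h^{1/2}\cos(tY)\phi\|\le h(r_0+|t|)^{1/2}\|\phi\|,$$

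which, with (4), bounds the contribution of $|t|>1$. The contribution of $|t|\le1$ is supported in $r\le r_0+1$. Its norm is at most $B\|\phi\|$, since it is the difference between $\Theta(Y)\phi$ and the contribution of $|t|>1$. This proves (10).

For (IV), put $\phi=\psi_{K\le k_0}$. Then $\|\phi_{r\le r_0}\|\ge1-2\delta$ and $\|\partial_r\phi\|\le k_0+\rho$. The restrictions of these $\phi$ to $r\le r_0$ therefore form a space of the same dimension, on which the radial Rayleigh quotient is at most $(k_0+\rho)^2/(1-2\delta)^2$.

Let $y(r)$ be a nonconstant radial Neumann eigenfunction of $-\Delta$ on this ball. Then $(\sinh r)^\rho y'$ is a Dirichlet eigenfunction, with the same eigenvalue, of

$$-\frac{d^2}{dr^2}+\rho^2+\frac{\rho(\rho+1)}{\sinh^2r}$$

on $(0,r_0)$. The potential is positive, so the $j$-th nonzero Neumann eigenvalue is at least $(\pi j/r_0)^2$. The min-max principle now gives (11).
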